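# On the Exact Number of Pseudolocalized Solutions of the Three-Dimensional Boussinesq Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The pseudolocalized solutions, or radial peakons, of the three-dimensional Boussinesq equation decay like $1/r$ and satisfy $-\Delta u+u=F(u)+a/r$. They were found numerically by Christov. We determine all positive decaying solutions of this equation, without assuming symmetry. Let $F$ be a positive combination of powers with exponents in $(1,3]$, which includes the quadratic and cubic Boussinesq terms, or let $F(u)=u^p$ with $1<p\le5$. Then there are exactly two solutions, one, or none, according as $a>0$ is below, at, or above a threshold $a^*$. The range of $p$ is sharp, since for $p>5$ the solution is unique for small $a$. The main step shows that the linearization at any positive solution has at most one nonpositive eigenvalue. Explicit bounds on $a^*$ are given in the quadratic and cubic cases.

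**Keywords:** Pseudolocalized solutions, Radial peakons, Exact multiplicity, Morse index

## 1. Introduction: Quasi-Particles with a Coulomb Tail

Boussinesq explained the solitary wave as an equilibrium of dispersion and nonlinearity. Since the work of Perring and Skyrme [1] and of Zabusky and Kruskal [2], such waves have also served as models of particles. Their exponential tails, however, cannot carry a long-range force. Christov [3] therefore studied three-dimensional profiles that are not square integrable, although their gradient and Laplacian are. These *pseudolocalized* profiles have a conical peak and a $1/r$ tail. In [4] he derived an inverse-square force between two of them within a variational approximation.

### 1.1. What the Computations Left Open

The nonlinear profiles in [3] were computed by a relaxed fixed-point iteration, which produced at most one profile for each tail amplitude. For the focusing cubic term it converged up to amplitude $0.914$ and failed at $0.915$. For the quadratic term it failed for one sign of the amplitude. For the defocusing cubic term, existence at all amplitudes was left as a conjecture. Such computations cannot show whether a failure means nonexistence, or whether other profiles have been missed.

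### 1.2. Scalar Field Equations with and without Forcing

The profile equation is a forced scalar field equation, of the type $-\Delta u+u=u^p+a\,h(x)$. For $h\ge0$ in $H^{-1}$, variational methods give *at least* two positive solutions. See Zhu [5], and Deng and Li [6,7], who also obtain a threshold in $a$ and treat the critical exponent. Ishige, Okabe and Sato [8] establish the threshold for supercritical powers and compactly supported measures. Chen [9] reports an exact count, again by variational methods, for a class of equations $-\Delta u+u=\lambda(f(x,u)+h(x))$; we know that work only through its abstract. The Coulomb term $1/r$ is not in $H^{-1}(\mathbb R^3)$, and none of our solutions is in $H^1$. We know of no exact count for it.

Without forcing, uniqueness of the positive solution is due to Coffman [10], McLeod and Serrin [11] and Kwong [12]. For sums of powers it can fail in three dimensions [13]. Song and Zou [14] have recently analysed that case in depth, using a supersolution criterion for the linearized equation.

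### 1.3. The Counting Problem

We prove that below the threshold there are *exactly* two positive profiles, for every power $1<p\le5$ and every positive combination of the quadratic and cubic terms (Theorem 1). We also prove that this fails for every $p>5$ (Theorem 2).

The logarithmic slope $-ru'/u$ and the comparison functions $ru'+mu$ come from the uniqueness theory [10–12]. Counting solutions by continuation from a fold is also a standard scheme [15,16]. The new part is the spectral bound of Section 4. The Coulomb term destroys the monotonicity on which the usual argument rests: the slope is no longer increasing on the whole half-line, and $ru$ overshoots its limit. For $p>3$ we need in addition a lower bound on the amplitude of the core, which also gives compactness at $p=5$.

## 2. The Model

The Boussinesq equation considered in [3] is
$$U_{tt}=\Delta\,[U-\alpha_2U^2-\alpha_3U^3-\beta\Delta U],$$
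and we scale $\beta$ to $1$. With $r=|x|$, a standing pseudolocalized profile $f$ solves
$$\Delta f+\alpha_2f^2+\alpha_3f^3-f=A/r .$$
It is a steady state away from the origin, where it carries a point source. Put $a=|A|$, with $u=f$ if $A<0$ and $u=-f$ if $A>0$. We are led to
$$-\Delta u+u=F(u)+\frac ar\quad\text{in }\mathbb R^3,\qquad a>0. \tag{1}$$
A *solution* will mean a positive distributional solution in $C_0(\mathbb R^3)$, the space of continuous functions vanishing at infinity. We consider three classes of nonlinearities:

- **(A)** $F(t)=\sum_{j=1}^k c_jt^{p_j}$, with $c_j>0$ and $1<p_j\le3$;
- **(B)** $F(t)=t^p$, with $3<p\le5$;
- **(C)** $F(t)=t^p$, with $p>5$.

In class (A), $p$ denotes the largest exponent. We set $m_0=2/(p-1)$ and $\bar m=\min(1,m_0)$.

The linearization at a solution is $L_u=-\Delta+1-F'(u)$. Its essential spectrum in $L^2(\mathbb R^3)$ is $[1,\infty)$, and we write $\mu_1(u)\le\mu_2(u)$ for its first two min-max values. We use the following standard facts about $-\Delta+1-c$ with $c\in C_0$. Its kernels in $C_0$ and in $L^2$ coincide. Eigenfunctions with nonpositive eigenvalue decay exponentially, together with their gradients. The lowest eigenvalue is simple, and it is the only one with an eigenfunction of one sign.

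## 3. The Linear Peakon and the Shape of the Nonlinear Profiles

For $F=0$ the solution is the linear peakon $a\Phi$ of [3], where $\Phi=(1-e^{-r})/r$. With $G=e^{-r}/(4\pi r)$, Eq. (1) is equivalent to
$$u=G*F(u)+a\Phi. \tag{2}$$
In particular $u>a\Phi$. This section applies to all three classes.

**Lemma 1.** *Every solution is radial, and $u'(r)<0$ for $r>0$.*

*Proof.* We use moving planes [17] in integral form. For $\lambda>0$ let $x^\lambda$ be the reflection of $x$ in the plane $x_1=\lambda$. On $\Sigma=\{x_1>\lambda\}$ put $d(x)=u(x^\lambda)-u(x)$. By (2),
$$d(x)=\int_\Sigma[G(x-y)-G(x-y^\lambda)]\Big[F(u(y^\lambda))-F(u(y))+\frac a{|y^\lambda|}-\frac a{|y|}\Big]dy .$$
The kernel lies between $0$ and $G(x-y)$, and the source difference is positive. Choose a ball $B$ outside which $F'(u)\le\frac12$, and let $D_\lambda=\{x\in\Sigma:d(x)<0\}$. Since $F$ is convex, $\int G=1$ and $G\in L^2$,
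$$\|d^-\|_\infty\le\big(\tfrac12+C|D_\lambda\cap B|^{1/2}\big)\|d^-\|_\infty .$$
Thus $D_\lambda$ is empty when $|D_\lambda\cap B|$ is small, and then $d>0$ in $\Sigma$. The set of $\lambda>0$ with $D_\lambda$ empty is therefore nonempty, open and closed. The direction was arbitrary, so $u$ is radial and decreasing.

Differentiating (1) gives
$$(L_u+2/r^2)\,u'=-a/r^2. \tag{3}$$
A zero of $u'\le0$ would be a maximum of $u'$, at which (3) gives $u'''>0$. So there is none. ∎

Integrating (1) from the origin gives $u'=-a/2+O(r)$, which is the conical peak. The function $w=ru$ satisfies
$$w''=w-a-rF(u),\qquad w(0)=0. \tag{4}$$
We shall use the quantities
$$\theta=-\frac{ru'}u=1-\frac{rw'}w,\qquad b=\frac aw,\qquad s=\frac{F(u)}u,\qquad \omega=-\frac{w''}w=s+b-1 .$$
By Lemma 1, $\theta>0$ and $s'<0$. Also $\theta\to0$ as $r\to0$.

**Lemma 2.** *As $r\to\infty$, $w\to a$ and $w',w''\to0$. Moreover,*
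$$w'>a-w\quad\text{for all } r>0. \tag{5}$$
*There are radii $0<r_a<R$ such that:*

- *$w<a$ on $(0,r_a)$ and $w>a$ on $(r_a,\infty)$;*
- *$w'>0$ on $[0,R)$ and $w'<0$ on $(R,\infty)$;*
- *$\omega>0$ on $(0,R]$.*

*Finally, $u\notin L^2(\mathbb R^3)$, while $\nabla u,\Delta u\in L^2(\mathbb R^3)$.*

*Proof.* We have $w>a(1-e^{-r})$ and $w=o(r)$. For small $\varepsilon>0$ and large $r$ we also have $-w''+(1-\varepsilon)w\le a$. The maximum principle gives $w\le a/(1-\varepsilon)+C_\varepsilon e^{-r/2}$. Hence $w\to a$, then $w''\to0$ by (4), and so $w'\to0$.

Integrating (4) from infinity gives
$$w'+w-a=\int_r^\infty e^{r-t}\,tF(u(t))\,dt ,$$
which proves (5). For large $r$ the integral is bounded below by a negative power of $r$. So $e^r(w-a)$ increases to $+\infty$, and this defines $r_a$.

We have $\omega'<0$ wherever $w'\ge0$. If $w'\ge0$ and $\omega\le0$ at some point, then $w'>0$ and $w''>0$ persist to the right, and $w$ is unbounded. Therefore $w''<0$ wherever $w'\ge0$. This gives $R$, and $R>r_a$ by (5).

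Since $w'$ is bounded and eventually of one sign, $w'\in L^2(0,\infty)$. Hence $ru'=w'-u\in L^2(0,\infty)$. Differentiating (4) gives
$$w'''=(1-F'(u))\,w'+uF'(u)-F(u). \tag{6}$$
So $w'''$ is in $L^2(0,\infty)$, and by interpolation so is $r\Delta u=w''$. ∎

Thus every solution is pseudolocalized. Note that $\theta<1$ on $(0,R)$ and $\theta>1$ on $(R,\infty)$.

From now on a dot denotes $r\,d/dr$. Put $\sigma=F'(u)-s>0$ and
$$F_m(t)=(2+m)F(t)-mtF'(t),\qquad g_m=2-(1+m)b-\frac{F_m(u)}u,\qquad \Gamma(r)=g_{\theta(r)}(r).$$
Then
$$\Gamma=2-(1+\theta)b-2s+\theta\sigma=(1-\theta)b-2\omega+\theta\sigma, \tag{7}$$
and $\Gamma\to-\infty$ as $r\to0$. From $\dot s=-\theta\sigma$ and $\dot b=-(1-\theta)b$ we obtain
$$\dot\theta=r^2\omega-\theta(1-\theta),\qquad r(r^2\omega)'=-r^2\Gamma,\qquad (w^2\theta')'=-w^2\Gamma. \tag{8}$$

When $F(t)=t^p$ we also use three functions of energy and Pohozaev [18] type:
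$$E=w'^2-(w-a)^2+\tfrac2{p+1}sw^2,\qquad P=r(E+a^2)-ww',$$
$$Z=\frac{w^2}r\Big(r^2\omega-3\theta+\tfrac{p+1}2\theta^2\Big).$$
They satisfy $E(\infty)=0$ and $P(0)=Z(0)=0$. Differentiation, using (4) and (8), gives
$$E'=-\tfrac{2(p-1)}{p+1}\,ru^{p+1},\qquad P'=w^2\Big(3b-2+\tfrac{5-p}{p+1}s\Big), \tag{9}$$
$$Z'=w^2\big[(p\theta-1)b-(p-1)\theta\big]+\tfrac{5-p}2\theta^2u^2. \tag{10}$$
In particular $E>0$. The first identity in (8) becomes
$$\dot\theta=\frac{rZ}{w^2}+\theta\Big(2-\tfrac{p-1}2\theta\Big). \tag{11}$$

## 4. The Spectrum of the Linearized Equation

Throughout this section $F$ is of class (A) or (B), and $u$ is any solution.

### 4.1. The Logarithmic Slope

**Lemma 3.** *There is a unique $\bar r\le R$ with $\theta(\bar r)=\bar m$. The slope $\theta$ is strictly increasing on $(0,\bar r]$, and $\theta>\bar m$ on $(\bar r,\infty)$.*

*Proof in class (A).* Here $\bar m=1$ and $\bar r=R$. By (8), $K=w^2\theta'$ is positive near $0$ and at $R$. If $K\le0$ somewhere in between, then $K$ has an interior minimum with $K\le0$. At that point $\Gamma=0$ and $\dot\Gamma\le0$. Since $\omega>0$, we also have $-\theta(1-\theta)<\dot\theta\le0$ there.

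The condition $p_j\le3$ gives $\dot\sigma\ge-2\theta\sigma$. Differentiating (7), we find at the same point
$$\dot\Gamma\ge(1-\theta^2)b+2\theta(1-\theta)\sigma+(\sigma-b)\dot\theta\ge(1-\theta^2)b+\theta(1-\theta)\sigma>0 .$$
This is a contradiction.

*Proof in class (B).* Here $\bar m=m_0<1$. We first establish two estimates:
$$Z\ge-\tfrac12\,arw\quad\text{on }(0,r_a], \tag{12}$$
$$P\ge\kappa a^2r\quad\text{on }[r_a,R],\qquad\kappa=\tfrac{19}{24}. \tag{13}$$

On $(0,r_a]$ we have $b\ge1$, so (10) gives $Z'\ge-w^2(1-\theta)b=-arw'$. Concavity of $w$ gives $\int_0^r tw'\,dt\le rw/2$, and (12) follows.

For (13), concavity gives $\tau\le w/a\le1$ on $(0,r_a)$, where $\tau=r/r_a$. The concave function $3z-2z^2$ is at least $\min(3\tau-2\tau^2,1)$ for $z\in[\tau,1]$. By (9),
$$P(r_a)\ge a^2r_a\int_0^1\min(3\tau-2\tau^2,1)\,d\tau=\kappa a^2r_a .$$
At the other end, $P(R)>a^2R$ because $E>0$. In between,
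$$(P-\kappa a^2r)'=w^2\Big(3b-\kappa b^2-2+\tfrac{5-p}{p+1}s\Big),$$
and the bracket decreases with $r$. So $P-\kappa a^2r$ attains its minimum at an endpoint, which proves (13).

It now suffices to show that $\dot\theta>0$ wherever $\theta\le m_0$. Suppose not, and take the largest $r$ at which $\theta\le m_0$ and $\dot\theta\le0$. Then $r<R$. By maximality $\theta'=0$ and $\theta''\ge0$ there, so (8) gives
$$r^2\omega=\theta(1-\theta),\qquad\Gamma\le0 .$$

If $b\ge1$, then (11) and (12) give $r^2b\ge\theta(4-(p-1)\theta)\ge2\theta$. Hence $2\omega\le(1-\theta)b$, and (7) gives $\Gamma>0$, a contradiction.

If $b<1$, divide (13) by $rw^2$:
$$-\frac{\theta(1-\theta)}{r^2}+2b-1+\frac{2s}{p+1}\ge\kappa b^2 .$$
The first term equals $1-s-b$. Therefore $\frac12s\le\frac{p-1}{p+1}s\le b-\kappa b^2$. On the other hand, $\Gamma\le0$ means
$$(2-(p-1)\theta)\,s+(1+\theta)\,b\ge2 .$$
For fixed $s$ and $b$ the left side is affine in $\theta\in[0,m_0]$, and it is less than $2$ at $\theta=m_0$. So it is at least $2$ at $\theta=0$. This gives
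$$2\le2s+b\le5b-\tfrac{19}6b^2\le\tfrac{75}{38},$$
which is false. ∎

### 4.2. The Amplitude of the Core

**Lemma 4.** *In class (B), $w(\bar r)\ge m_0a$.*

*Proof.* Put $z=w/a$, and suppose that $z(\bar r)<m_0=\theta(\bar r)$. At $r_a$ we have $\theta<1=z$. So there is a first point $r_2\in(\bar r,r_a)$ at which $\theta=z$. Call this common value $z_2$.

At $r_2$ we have $\dot\theta\le\dot z=\theta(1-\theta)$. Inequality (5) reads $z(1-\theta)/r>1-z$, so
$$r_2<z_2 .$$
Let $z_1=1/(p-3)$. Since $p\le5$, we have $z_1\ge m_0\ge\frac12$. From (11),
$$-\frac{Z(r_2)}{a^2}\ge\frac{z_2^3}{r_2}\Big(1-\frac{z_2}{2z_1}\Big)>z_2^2\Big(1-\frac{z_2}{2z_1}\Big). \tag{14}$$
By (12), $-Z(r_2)/a^2\le r_2z_2/2<z_2^2/2$. Together with (14) this forces $z_1<z_2<1$. Hence $z=z_1$ at some $r_1\in(\bar r,r_2)$.

On $(r_1,r_2)$ we have $1>\theta>z>\frac12$. By (10),
$$Z'\ge a^2z\big[\theta(p-(p-1)z)-1\big]\ge a^2z(1-z)\big((p-1)z-1\big)\ge0 .$$
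On the same interval $r(1-z)/z$ increases, since its derivative is $\theta/z-1$. Hence
$$\frac{r_1(1-z_1)}{z_1}<\frac{r_2(1-z_2)}{z_2}<1-z_2 .$$
Using (12) at $r_1$, and then $1-z_1\le z_1$, we obtain
$$-\frac{Z(r_2)}{a^2}\le\frac{r_1z_1}2<\frac{z_1^2}2\Big(1-\frac{z_2-z_1}{1-z_1}\Big)\le z_1^2\Big(1-\frac{z_2}{2z_1}\Big).$$
This contradicts (14). ∎

### 4.3. Comparison Functions

Under multiplication by $r$, the radial part of $L_u$ becomes
$$\mathcal L=-\frac{d^2}{dr^2}+1-F'(u)$$
on $(0,\infty)$, with a Dirichlet condition at $0$. Define $v_m=r(ru'+mu)=w(m-\theta)$. Direct calculation and (6) give
$$\mathcal Lv_m=-wg_m,\qquad\mathcal L(-w')=uF'(u)-F(u)>0. \tag{15}$$
For $0\le m\le\bar m$, $F_m$ is a combination of powers with nonnegative coefficients. Hence $g_m$ is strictly increasing on $(0,R]$. Beyond $R$ the term $b$ increases, and a different argument is needed.

**Lemma 5.** *Let $0<m<\bar m$, and suppose that $g_m(r_*)=0$ for some $r_*<R$. Then $g_m<0$ on $(0,r_*)$ and $g_m>0$ on $(r_*,\infty)$.*

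*Proof.* Only $r>R$ remains to be treated. Now $F_m$ is positive and $F_m''>0$. On $[R,\infty)$ define
$$H=\frac{2w-(1+m)a}{rF_m(u)}>0 .$$
The inequality $g_m>0$ is equivalent to $H>1$. It holds at $R$, and $H\to\infty$ at infinity. If it fails somewhere, then $H$ attains an interior minimum $k\in(0,1]$.

At this minimum $w''<0$. Indeed, $w''\ge0$ and (4) would give
$$wg_m\ge(1-m)a+mr\big(uF'(u)-F(u)\big)>0 .$$
The function $\zeta=2w-(1+m)a-krF_m(u)$ is nonnegative on $[R,\infty)$ and vanishes at the minimum. So there
$$0=\zeta'=(2-kF_m')\,w'+k(uF_m'-F_m).$$
Since $w'<0$ and $uF_m'>F_m$, it follows that $2-kF_m'>0$. But then
$$\zeta''=(2-kF_m')\,w''-krF_m''\,u'^2<0,$$
which is impossible at a minimum. ∎

**Proposition 6.** *In classes (A) and (B), every solution satisfies $\mu_2(u)>0$.*

*Proof.* Call $V$ a *barrier* on an interval if $V>0$ and $\mathcal LV>0$ in its interior, and $V,V'$ are continuous up to the finite endpoints and grow at most linearly.

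Let $y$ be an eigenfunction of $\mathcal L$ with eigenvalue $\mu\le0$. No nodal interval $J$ of $y$ can lie in an interval that carries a barrier. For if $y>0$ on $J$, integration by parts would give
$$0<\int_Jy\,\mathcal LV=\mu\int_JyV+\big[y'V\big]_{\partial J}\le0 .$$
The second eigenfunction of $\mathcal L$ has exactly one interior zero. To exclude a second nonpositive radial eigenvalue, it is therefore enough to find $r_*$ with barriers on both $(0,r_*)$ and $(r_*,\infty)$.

*Case $\Gamma(\bar r)>0$.* Choose $r_*<\bar r$ with $\Gamma(r_*)=0$, and put $m=\theta(r_*)\in(0,\bar m)$. By Lemmas 3 and 5 and (15), $v_m$ is a barrier on $(0,r_*)$ and $-v_m$ is a barrier on $(r_*,\infty)$.

*Case $\Gamma(\bar r)\le0$.* Take $r_*=\bar r$. Then $g_{\bar m}<0$ on $(0,\bar r)$, so $v_{\bar m}$ is a barrier there. In class (A), $\bar r=R$ and $-w'$ is a barrier on $(R,\infty)$.

In class (B), put $V=-v_{m_0}$, which is positive on $(\bar r,\infty)$, and let $\xi=r-\bar r$. By (5) and Lemma 4, $a-w\le(1-m_0)ae^{-\xi}$ for $\xi\ge0$. Since $F_{m_0}=0$,
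$$\mathcal LV=2w-(1+m_0)a\ge(1-m_0)\,a\,(1-2e^{-\xi}).$$
The function $h=1-(1+\xi)e^{-\xi}$ is positive for $\xi>0$, vanishes at $\xi=0$, and solves $-h''+h=1-2e^{-\xi}$. Set $W=V-(1-m_0)ah$. Then
$$-W''+W\ge F'(u)V>0,\qquad W(\bar r)=0 .$$
The maximum principle gives $W>0$. Also $\mathcal LW\ge F'(u)(V-W)>0$. So $W$ is the required barrier.

It remains to consider spherical harmonics of degree $\ell\ge1$. By (3), the positive function $q=-ru'$ satisfies $(\mathcal L+2/r^2)q=a/r>0$. The same integration by parts shows that $\mathcal L+2/r^2$ has no nonpositive eigenvalue. Hence neither has $\mathcal L+\ell(\ell+1)/r^2$. ∎

## 5. Effect of Nonlinearity on the Number of Solutions

### 5.1. The Minimal Solution and Compactness

The next lemma holds in all three classes. Its arguments are the usual ones for convex problems [6,15].

**Lemma 7.** *There is $a^*\in(0,\infty)$ such that (1) has a solution for $0<a<a^*$ and none for $a>a^*$. Whenever (1) is solvable it has a minimal solution $\underline u_a$, which increases with $a$. For $a<a^*$ we have $\mu_1(\underline u_a)>0$. If $u\le v$ are distinct solutions with the same $a$, then $u<v$ and*
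$$\mu_1(v)<0<\mu_1(u). \tag{16}$$

*Proof.* The iterates of (2), started at $0$, increase and stay below every positive supersolution in $C_0$. If such a supersolution exists, they converge to the minimal solution. The function $\lambda\Phi$ is a supersolution when
$$a\le\lambda-\sup_r\,rF(\lambda\Phi), \tag{17}$$
and the right side is positive for small $\lambda$. A solution is also a supersolution for every smaller $a$. So the admissible values of $a$ form an interval with endpoint $a^*>0$.

For $a<a'<a^*$, convexity gives
$$L_{\underline u_a}(\underline u_{a'}-\underline u_a)\ge(a'-a)/r .$$
Testing against a first eigenfunction excludes $\mu_1(\underline u_a)\le0$. Since $\underline u_a\ge a\Phi$, the operator $-\Delta+1-F'(a\Phi)$ is then positive. This fails for large $a$, so $a^*<\infty$.

Finally, if $u\le v$ are distinct, then $v-u>0$ by (2). This difference is a first eigenfunction, with eigenvalue $0$, of
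$$-\Delta+1-c,\qquad c=\int_0^1F'\big(u+t(v-u)\big)\,dt. \tag{18}$$
Since $F'(u)<c<F'(v)$, (16) follows. ∎

**Lemma 8.** *Let $F$ be of class (A) or (B), and let $u_n$ be solutions with parameters $a_n\to a\ge0$. If $p=5$, assume that $a>0$ or that $u_n(0)$ is bounded. Then a subsequence converges uniformly to a nonnegative $u\in C_0$ satisfying (2).*

*Proof.* Suppose that $\gamma_n=u_n(0)\to\infty$, and put $\varepsilon_n=(\gamma_n/F(\gamma_n))^{1/2}$. A subsequence of $u_n(\varepsilon_n\rho)/\gamma_n$ converges in $C^1_{\rm loc}[0,\infty)$ to a nonnegative radial solution of
$$-\Delta Y=Y^p,\qquad Y(0)=1 .$$
For $p<5$ this is impossible, because the regular Lane–Emden solution reaches zero, with negative slope, at a finite radius [19].

For $p=5$ we have $Y=(1+\rho^2/3)^{-1/2}$. Its logarithmic slope at $\rho=3$ is $\frac34>m_0$. Thus $\bar r_n<3\varepsilon_n$ for large $n$, and
$$w_n(\bar r_n)\le3\varepsilon_n\gamma_n=3/\gamma_n\to0 .$$
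This contradicts Lemma 4.

So $u_n$ is bounded, and a subsequence converges locally uniformly to a nonincreasing radial solution $u$ of the differential equation. Its limit $l$ at infinity satisfies $F(l)=l$. If $l>0$, then $F'(l)>1$. In that case, for some $\eta>0$, we have $F'(u_n)\ge1+\eta$ on balls of radius tending to infinity. This gives $\mu_2(u_n)<0$, contrary to Proposition 6. Hence $l=0$, and monotonicity makes the convergence uniform. ∎

### 5.2. Results and Discussion

**Theorem 1.** *Let $F$ be of class (A) or (B).*

1. *For $0<a<a^*$, Eq. (1) has exactly two solutions, $\underline u_a<\overline u_a$. Both are nondegenerate, and their Morse indices are $0$ and $1$.*
2. *For $a=a^*$ it has exactly one solution $u^*$, and $\mu_1(u^*)=0$.*
3. *For $a>a^*$ it has none.*

*All solutions are radial and pseudolocalized, and they form one $C^1$ curve in $C_0\times\mathbb R$ with a single fold.*

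*As $a\to0$, $\underline u_a=a\Phi+o(a)$ uniformly. If $p<5$, then $\overline u_a$ converges uniformly, along subsequences, to a positive solution of $-\Delta u+u=F(u)$. If $p=5$, then $\overline u_a(0)\to\infty$.*

*Proof.* Define a $C^1$ map on $C_0\times\mathbb R$ by
$$T(u,a)=u-G*F(u_+)-a\Phi .$$
For $a>0$ its zeros are exactly the solutions. At a solution, $D_uT$ is a compact perturbation of the identity and has the same kernel as $L_u$.

*The threshold.* By Lemma 8, $\underline u_a$ converges as $a\uparrow a^*$ to a solution $u^*$. This solution is minimal and has $\mu_1(u^*)\ge0$. If $\mu_1(u^*)$ were positive, the implicit function theorem would give solutions for $a>a^*$. So $\mu_1(u^*)=0$, and (16) excludes any other solution at $a^*$.

*The number of solutions is constant.* For $a<a^*$ the minimal solution has $\mu_1>0$. Every other solution has $\mu_1<0<\mu_2$, by (16) and Proposition 6. So all solutions are nondegenerate. By Lemma 8 and the implicit function theorem, their number $N$ is finite and locally constant, hence constant on $(0,a^*)$.

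*$N\le2$.* By Lemma 8, all solutions are uniformly close to $u^*$ when $a$ is close to $a^*$. The difference of two of them lies in the kernel of (18), with $c$ close to $F'(u^*)$. The second min-max value of that operator is positive, so the difference has one sign. By (16), any two distinct solutions then have values of $\mu_1$ of opposite signs. There cannot be three.

*$N\ge2$.* Let $\phi>0$ span the kernel of $L_{u^*}$. The range of $D_uT(u^*,a^*)$ is the kernel of the functional $v\mapsto\int vF'(u^*)\phi$, so it does not contain $\Phi$. The map
$$(u,a)\mapsto\Big(T(u,a),\ \int\phi\,(u-u^*)\Big)$$
therefore has an invertible derivative at $(u^*,a^*)$. The nearby solutions form a $C^1$ curve $(u_\tau,a_\tau)$ with $\int\phi\,(u_\tau-u^*)=\tau$. For small $\tau>0$, parts 2 and 3 give $a_\tau<a^*$. The solution $u_\tau$ is not minimal, since minimal solutions lie below $u^*$. This proves $N=2$ and the description of the curve.

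*The limit $a\to0$.* The expansion of $\underline u_a$ follows from the implicit function theorem at $(0,0)$. Since $\mu_1(\overline u_a)<0$, we have $F'(\overline u_a(0))>1$. So any limit of $\overline u_a$ given by Lemma 8 is nonzero, hence positive and exponentially decaying. For $p=5$ no such limit exists: (9) with $a=0$ would give $P'=-2w^2$, although $P$ vanishes at both $0$ and $\infty$. ∎

For a single power $p<5$, the limit of $\overline u_a$ is the ground state, which is unique [12]. The curve of peakons thus starts at the linear peakon, turns once, and ends at the strictly localized soliton.

The next result shows that the restriction $p\le5$ is necessary.

**Theorem 2.** *If $F(t)=t^p$ with $p>5$, then (1) has exactly one solution for all sufficiently small $a>0$.*

*Proof.* Let $u$ be any solution. For $r>R$ we have $P-a^2r=rE-ww'>0$. Integrating (9), and using $a-w\le ae^{-r}$, gives for such $r$
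$$\frac{p-5}{p+1}\int_0^rt^2u^{p+1}dt<\int_0^r(a-w)(2w-a)\,dt\le a\int_0^{r_a}(a-w)\,dt\le a^2 .$$
Since $u$ decreases, $u(1)^{p+1}\le Ca^2$.

Use the Emden–Fowler variables $V=r^{m_0}u$ and $t=\ln r$. Put $\delta=1-2m_0>0$ and $\nu=m_0(1-m_0)\le\frac14$. Then
$$\ddot V+\delta\dot V-(\nu+r^2)V+V^p+ar^{1+m_0}=0 .$$
The function $\mathcal H=\frac12\dot V^2-\frac12(\nu+r^2)V^2+\frac1{p+1}V^{p+1}$ vanishes at $t=-\infty$ and is at least $-u(1)^2$ at $t=0$. For $t\le0$,
$$\dot{\mathcal H}=-\delta\dot V^2-r^2V^2-ar^{1+m_0}\dot V\le-\frac\delta2\dot V^2+\frac{a^2r^2}{2\delta}.$$
Let $\varepsilon=u(1)^2+a^2/(4\delta)$, which tends to $0$ with $a$, uniformly over all solutions. Integration gives
$$\frac\delta2\int_{-\infty}^0\dot V^2dt\le\varepsilon,\qquad \mathcal H\ge-\varepsilon\quad\text{for }t\le0 .$$

Fix $\eta>0$ with $p\eta^{p-1}=\nu$. For small $\varepsilon$, the bound on $\mathcal H$ gives $\dot V^2\ge\nu\eta^2/16$ whenever $t\le0$ and $\eta/2\le V\le\eta$. If $V$ reached $\eta$ at some $t\le0$, we would have $\int_{-\infty}^0\dot V^2dt\ge\sqrt\nu\,\eta^2/8$. This is impossible for small $\varepsilon$.

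So $V<\eta$ for $r\le1$. Consequently $pu^{p-1}\le1/(4r^2)$ for $r\le1$, and $pu^{p-1}\le\frac14$ for $r\ge1$. Hardy's inequality gives $\mu_1(u)>0$. By (16), $u$ is the minimal solution. ∎

We now return to the cases computed in [3], beginning with bounds on the threshold for $F(t)=t^p$. Since $\Phi\le(1+r/2)^{-1}$, we have $\sup r\Phi^p\le\frac2{p-1}\big(\frac{p-1}p\big)^p$. Taking $\lambda=\frac p{p-1}2^{-1/(p-1)}$ in (17) gives
$$a^*\ge2^{-1/(p-1)} .$$
For an upper bound, multiply (4) by $re^{-r}$ and integrate:
$$a=\int_0^\infty e^{-r}\big(2w-r^{2-p}w^p\big)\,dr. \tag{19}$$

*Focusing quadratic term ($\alpha_2=1$, $\alpha_3=0$, $A<0$).* The bracket in (19) is at most $1$, and is not identically $1$. Hence
$$\tfrac12\le a^*<1 .$$
The iteration in [3] did not converge in this case. Positive peakons do exist, exactly two for each $0<|A|<a^*$, and there are none for $|A|\ge1$.

*Focusing cubic term ($\alpha_2=0$, $\alpha_3=1$).* The bracket in (19) is at most $\frac43\sqrt{2r/3}$. Hence
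$$0.707<\frac1{\sqrt2}\le a^*\le\frac23\sqrt{\frac{2\pi}3}<0.965 .$$
This interval contains the value $0.914$ at which the computation in [3] broke down.

*Defocusing terms.* For $\alpha_2=0$, $\alpha_3=-1$, and for $\alpha_2=1$, $\alpha_3=0$ with $A>0$, the equation is $-\Delta u+u+u^p=a/r$ with $p=3$ or $p=2$. Here the classical monotone method is enough. With $M=pa^{p-1}$, the map
$$u\mapsto(-\Delta+1+M)^{-1}\big(Mu-u^p+a/r\big)$$
preserves order and sends the order interval $[0,a\Phi]$ into itself. Iteration gives a positive solution for every $a>0$, and the maximum principle shows that it is unique. Since $w\le a$ and $w''=w-a+o(1)$, its tail is again $a/r$. This confirms the conjecture made in [3].

Theorem 1 also distinguishes the two focusing profiles energetically. With the point source held fixed, the linearized Boussinesq equation is $v_{tt}=\Delta L_uv$, with energy
$$\|(-\Delta)^{-1/2}v_t\|_2^2+\langle L_uv,v\rangle .$$
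This form is positive definite at $\underline u_a$, and has exactly one negative direction at $\overline u_a$.

## 6. Conclusions

We have classified the positive pseudolocalized profiles for all positive combinations of the quadratic and cubic Boussinesq terms, and for every power up to and including the Sobolev exponent. There are exactly two for each tail amplitude below a finite threshold, and they merge at that threshold. The lower profile continues the linear peakon. The upper one has Morse index one and, for subcritical growth, tends to a strictly localized soliton as the tail is removed. Above the Sobolev exponent there is no second profile at small amplitude.

We have not treated sign-changing profiles, quadratic and cubic terms of competing signs, or nonlinear stability under the time-dependent equation.
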